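# Boundary regularity for $|Du|^\gamma F(D^2u)=f$ by direct comparison

Claude

*Autonomous unpublished manuscript*

**Abstract.** D. Li, X. Li and L. Wang proved pointwise boundary $C^1$ estimates on $C^{1,\mathrm{Dini}}$ domains, and sharp $C^{1,\alpha_0}$ estimates on $C^{1,\alpha}$ domains, for the equation $|Du|^\gamma F(D^2u)=f$. We give one short proof of both results. It compares $u$ directly with a solution of $F(D^2h)=0$. It uses no compactness argument, no regularity theory for degenerate equations, and no previously known boundary derivative estimate.

## 1. Introduction

Throughout, $F$ is a function on symmetric $n\times n$ matrices such that

$$F(0)=0,\qquad \lambda\|Y\|\le F(X+Y)-F(X)\le\Lambda\|Y\|\quad\text{for }Y\ge0. \tag{1}$$

Here $0<\lambda\le\Lambda$ and $\|\cdot\|$ is the operator norm. The set $\Omega\subset\mathbb R^n$ is open and $0\in\partial\Omega$. We write $x=(x',x_n)$, $\Omega_r=\Omega\cap B_r$ and $B_r^+=B_r\cap\{x_n>0\}$. A *Dini function* is a nondecreasing $\omega:[0,1]\to[0,\infty)$ with $\int_0^1\omega(s)\,ds/s<\infty$.

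**Theorem A** (Li–Li–Wang [LLW, Theorems 1.1 and 1.2]). *Let $\gamma>0$, and let $f$ be bounded and continuous in $\Omega_1$. Let $u\in C(\overline\Omega\cap B_1)$ be a bounded viscosity solution of*

$$|Du|^\gamma F(D^2u)=f\ \text{ in }\Omega_1,\qquad u=g\ \text{ on }\partial\Omega\cap B_1 .$$

*Suppose that, for some Dini functions $\omega_\Omega,\omega_g$, some $q\in\mathbb R^n$ and some $K_g\ge0$,*

$$B_1\cap\{x_n>|x'|\omega_\Omega(|x'|)\}\subset\Omega_1\subset\{x_n\ge-|x'|\omega_\Omega(|x'|)\},$$

$$|g(x)-g(0)-q\cdot x|\le K_g|x|\omega_g(|x|)\quad\text{on }\partial\Omega\cap B_1 .$$

*Put $M=\|u\|_{L^\infty(\Omega_1)}+\|f\|_{L^\infty(\Omega_1)}^{1/(1+\gamma)}+|g(0)|+|q|+K_g$.*

*(a) There is an affine function $L$ such that*

$$|DL|\le CM,\qquad |u(x)-L(x)|\le CM|x|\sigma(|x|)\quad\text{in }\Omega_{r_0}.$$

*The constants $C,r_0>0$ and the modulus of continuity $\sigma$ depend only on $n,\lambda,\Lambda,\gamma,\omega_\Omega,\omega_g$.*

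*(b) If $\omega_\Omega(t)=K_\Omega t^\alpha$ and $\omega_g(t)=t^\alpha$ with $0<\alpha\le1$, then one can take $\sigma(t)=t^{\alpha_0}$, where $\alpha_0=\min\{\alpha,1/(1+\gamma)\}$.*

We have absorbed the norm of $\partial\Omega$ into $\omega_\Omega$. The quantity $|g(0)|+|q|+K_g$, with the best $K_g$, is the pointwise norm of $g$ in [LLW], up to a factor depending only on $\omega_g$. That paper also gives a short explicit counterexample to $W^{2,\delta}$ estimates. It is independent of Theorem A, and we do not revisit it.

### Earlier work

Imbert and Silvestre [IS1] proved interior $C^{1,\alpha}$ estimates. Birindelli and Demengel [BD] extended them to the boundary of $C^2$ domains, where Araújo and Sirakov [AS] found the sharp exponent $\alpha_0$. For $\gamma=0$, Lian and Zhang [LZ] treated pointwise $C^{1,\alpha}$ boundaries as perturbations of a hyperplane.

The simplest earlier proof of Theorem A that I know is the one in [LLW]. It quotes three substantial results:

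1. The interior Hölder estimate for $|Du+p|^\gamma F(D^2u)=f$, uniform in $p$ [IS1]. Its proof uses the Ishii–Lions method for large $p$ and a Krylov–Safonov theory for degenerate equations for bounded $p$.
2. The "cutting lemma" [IS1, Lemma 6], which says that $|Du+p|^\gamma F(D^2u)=0$ implies $F(D^2u)=0$.
3. The $C^{2,\alpha}$ estimate at a flat boundary, due to Silvestre and Sirakov [SS, Lemma 4.1].

These are combined with a boundary barrier and a compactness argument over solutions, operators, domains and vectors $p$. Two separate iterations then give (a) and (b). Recent work on singular equations [DL] and on $L^q$ data [WYZ] also proceeds by compactness.

### What is new

The proof below quotes none of 1–3. Its main new step is Lemma 1: if $|v|\le1$, and $|F(D^2v)|\le\varepsilon$ wherever $|Dv+p|>\varepsilon$, then $v$ is within $C\sqrt\varepsilon$ of the solution of $F(D^2h)=0$ with the same boundary values. The constant depends neither on $p$ nor on a modulus of continuity of $v$. This one maximum principle argument replaces 1, 2 and the compactness step.

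In place of 3 we prove a weaker estimate with quadratic barriers (Lemma 3). A single iteration then gives the following statement, which contains both parts of Theorem A and has an explicit modulus.

**Theorem B.** *Let $0<\beta<1$ and $p\in\mathbb R^n$, and let $\omega$ be a Dini function that is positive on $(0,1]$. Let $u\in C(\overline\Omega\cap B_1)$ satisfy $|u-p\cdot x|\le1$. Suppose that for every $0<r\le1$:*

- *(H1) $\ B_r\cap\{x_n>r\omega(r)\}\subset\Omega_r\subset\{x_n>-r\omega(r)\}$;*
- *(H2) $\ |u-p\cdot x|\le r\omega(r)$ on $\partial\Omega\cap B_r$;*
- *(H3) $\ |F(D^2u)|\le\omega(r)/r$ in $\Omega_r$ where $|Du|>\omega(r)$.*

*Then there is $a\in\mathbb R$ with $|a|\le C$ such that*

$$|u(x)-p\cdot x-ax_n|\le C|x|\sigma(|x|)\ \text{ in }\Omega_{r_0},\qquad \sigma(t)=\int_0^1\min\{1,(t/s)^\beta\}\,\frac{\omega(s)}s\,ds .$$

*The constants $C,r_0>0$ depend only on $n,\lambda,\Lambda,\beta,\omega$.*

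## 2. Conventions and classical facts

Differential inequalities are meant in the viscosity sense. As in [IS2], the statement

$$|F(D^2v)|\le\varepsilon\quad\text{where }|Dv+p|>m$$

means the following. If $\varphi\in C^2$ touches $v$ from above at $x$ and $|D\varphi(x)+p|>m$, then $F(D^2\varphi(x))\ge-\varepsilon$. If $\varphi$ touches from below, with the same gradient condition, then $F(D^2\varphi(x))\le\varepsilon$. We call $v$ an *$\varepsilon$-approximate solution* if this holds with $m=\varepsilon$ for some $p\in\mathbb R^n$.

For every $t\ne0$, the operator $X\mapsto t^{-1}F(tX)$ also satisfies (1). We may therefore rescale, and deduce lower bounds from upper bounds by changing signs. We write $\mathcal M^\pm$ for the Pucci operators with constants $\lambda/n$ and $\Lambda$, so that $\mathcal M^-\le F\le\mathcal M^+$. In Sections 2–4, the constants $c,C,C_i$ are positive and *universal*: they depend only on $n,\lambda,\Lambda$.

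We use four standard facts and nothing else.

**(F1) Existence.** In a half-ball, the Dirichlet problem for $F(D^2h)=0$ with continuous data has a solution that is continuous up to the boundary. The maximum of $|h|$ is attained on the boundary. (Perron's method; see [CIL, §4] and [CKLS].)

**(F2) Interior gradient bound.** If $F(D^2h)=0$ in $B_r(x)$, then $h$ is $C^1$ and $|Dh(x)|\le Cr^{-1}\sup_{B_r(x)}|h|$ [CC, Corollary 5.7].

**(F3) Differences.** The difference $w$ of two solutions of $F(D^2h)=0$ satisfies $\mathcal M^-(D^2w)\le0\le\mathcal M^+(D^2w)$ [CC, Theorem 5.3].

**(F4) Theorem on sums.** Let $v,H$ be continuous and let $\psi$ be $C^2$. Suppose that $v(x)-H(y)-\psi(x-y)$ has a local maximum at $(\bar x,\bar y)$, and put $\xi=D\psi(\bar x-\bar y)$. Then there are matrices $X\le Y$ with $(\xi,X)\in\overline J^{2,+}v(\bar x)$ and $(\xi,Y)\in\overline J^{2,-}H(\bar y)$ [CIL, Theorem 3.2].

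Here $\overline J^{2,+}v(\bar x)$ is the set of limits of pairs $(D\varphi_j(x_j),D^2\varphi_j(x_j))$, where $\varphi_j$ touches $v$ from above at $x_j\to\bar x$. The set $\overline J^{2,-}$ is defined by touching from below. Since $F$ is continuous and the condition $|\xi+p|>m$ is open, our viscosity inequalities pass to these limits.

## 3. Comparison with the uniformly elliptic equation

**Lemma 1.** *Let $D$ be a convex open subset of a unit ball, and let $v,h\in C(\overline D)$ satisfy $|v|,|h|\le1$. If $v$ is an $\varepsilon$-approximate solution and $F(D^2h)=0$ in $D$, then*

$$\max_{\overline D}|v-h|\le\max_{\partial D}|v-h|+C\sqrt\varepsilon .$$

We double variables with a penalty that has, at every point, either a small Hessian or a large gradient. A strict supersolution excludes the first case, and in the second the inequality for $v$ is available. The penalties $|x-y|^k$, $k>2$, play a related role in comparison principles for singular equations [CGG, JLM].

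*Proof.* Let $5\kappa=\max_{\overline D}(v-h)-\max_{\partial D}(v-h)$, so that $0\le\kappa<1$. By symmetry it suffices to prove $\varepsilon\ge c\kappa^2$. We may assume $\kappa>0$.

*Step 1: a strict supersolution.* Let $d=\operatorname{dist}(\cdot,\partial D)\le1$. By the choice of $\kappa$, the function $v-h-\kappa\sqrt d$ attains its maximum at an interior point. Translate this point to $0$ and put $s=d(0)$.

Let $\ell$ be the signed distance to a supporting hyperplane of $D$ at a boundary point nearest to $0$. Thus $\ell$ is affine, $|D\ell|=1$, $\ell\ge d$ in $D$, and $\ell(0)=s$. Define

$$H=h+\kappa\sqrt\ell+\mu|x|^2,\qquad \mu=\frac{\lambda}{96\Lambda}\,\kappa s^{-3/2}.$$

In $B_{s/2}$ we have $s/2<\ell<3s/2$, so

$$D^2\sqrt\ell=-\tfrac14\ell^{-3/2}D\ell\otimes D\ell\le-\tfrac18s^{-3/2}D\ell\otimes D\ell .$$

By (1), by (F2), and by maximality at $0$, respectively, the following hold in $B_{s/2}$ with some $C_1\ge1$:

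$$F(D^2H)\le2\Lambda\mu-\tfrac18\lambda\kappa s^{-3/2}=-10\Lambda\mu, \tag{2}$$

$$|DH|\le C_1/s, \tag{3}$$

$$(v-H)(x)\le(v-H)(0)-\mu|x|^2. \tag{4}$$

*Step 2: doubling the variables.* Put $\rho=\mu s^3/(50C_1)$, which is less than $s/4$, and let

$$P(z)=\frac{\mu\rho^4}{\rho^2-|z|^2}\qquad(|z|<\rho).$$

Direct differentiation gives

$$D^2P(z)\le9\mu I\ \text{ if }|z|\le\rho/2,\qquad |DP(z)|\ge\mu\rho\ \text{ if }|z|\ge\rho/2. \tag{5}$$

Let $p$ be the vector in the hypothesis on $v$. Consider

$$\Phi(x,y)=v(x)-H(y)+p\cdot(x-y)-P(x-y),\qquad |x|\le s/4,\quad|x-y|<\rho .$$

Since $P(z)\to\infty$ as $|z|\to\rho$, the function $\Phi$ has a maximum point $(\bar x,\bar y)$. Put $z=\bar x-\bar y$ and compare with the point $(0,-z)$. The terms containing $p$ and $P$ cancel, so (3) and (4) give

$$0\le\Phi(\bar x,\bar y)-\Phi(0,-z)\le(v-H)(\bar x)-(v-H)(0)+\frac{2C_1\rho}s\le-\mu|\bar x|^2+\frac{\mu s^2}{25}.$$

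Hence $|\bar x|\le s/5$, and the maximum is interior.

*Step 3: the gradient is not small.* Up to an additive constant, the function $y\mapsto-p\cdot y-P(\bar x-y)$ touches $H$ from below at $\bar y$. By (2) and (1),

$$F(-D^2P(z))\le-10\Lambda\mu<F(-9\mu I).$$

So the first case of (5) is impossible, and $|DP(z)|\ge\mu\rho$.

Now (F4) gives matrices $X\le Y$, with gradient $\xi=DP(z)-p$ satisfying $|\xi+p|\ge\mu\rho$. Either $\mu\rho\le\varepsilon$, or the inequality for $v$ applies and

$$-\varepsilon\le F(X)\le F(Y)\le-10\Lambda\mu .$$

Thus $\varepsilon\ge\min\{\mu\rho,10\Lambda\mu\}$. Finally, $\mu\rho=\mu^2s^3/(50C_1)$ is a universal multiple of $\kappa^2$, and $\mu\ge c\kappa\ge c\kappa^2$. ∎

## 4. Affine approximation near an almost flat boundary

The next lemma is a version of [LLW, Lemma 3.2]. We use a standard quadratic barrier (compare [DL]). Allowing two values for its slope makes the estimate independent of $p$.

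**Lemma 2.** *Let $0\le\delta\le1/8$ and $p\in\mathbb R^n$, and let $U\subset B_1\cap\{x_n>-\delta\}$ be open. Let $w\in C(\overline U\cap B_1)$ satisfy $|w|\le1$ in $U$ and $|w|\le\delta$ on $\partial U\cap B_1$. Suppose that $\mathcal M^+(D^2w)\ge-1$ and $\mathcal M^-(D^2w)\le1$ in $U$ where $|Dw+p|>1$. Then*

$$|w|\le C(x_n+2\delta)\quad\text{in }U\cap B_{1/2}.$$

*Proof.* Fix a universal $K\ge64$ with $\mathcal M^+(128I-2Ke_n\otimes e_n)<-1$. Given $y\in U\cap B_{1/2}$, put $t=x_n+\delta$ and

$$b(x)=\delta+64\big(|x'-y'|^2+t^2\big)+At-Kt^2,\qquad A\in\{K,4K\}.$$

In $V=U\cap B_{3/4}$ we have $0<t<1$. Hence $At-Kt^2\ge0$ and $\partial_nb\in[A-2K,A]$. The intervals $[-K,K]$ and $[2K,4K]$ are more than $2$ apart. So for one of the two values of $A$ we have $|Db+p|>1$ throughout $V$. Since $\mathcal M^+(D^2b)<-1$, for this value $w-b$ has no local maximum in $V$.

On $\partial V\cap\partial U$ we have $w\le\delta\le b$. On $\partial V\cap\partial B_{3/4}$ we have $|x-(y',-\delta)|\ge1/8$, so $w\le1\le b$. Therefore $w(y)\le b(y)\le\delta+4K(y_n+\delta)$. The same argument applies to $-w$. ∎

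The following is all we need about a flat boundary. Its statement is contained in [SS, Lemma 4.1], and the use of tangential differences is classical.

**Lemma 3.** *Let $h\in C(\overline{B_1^+})$ satisfy $F(D^2h)=0$ and $|h|\le1$ in $B_1^+$, with $h=0$ on $\{x_n=0\}$. For every $0<r\le1/32$ there is $a$ with $|a|\le C$ and $|h-ax_n|\le Cr^2$ in $B_r^+$.*

*Proof.* Lemma 2 with $\delta=0$ gives $|h|\le Cx_n$ in $B_{1/2}^+$. Applying (F2) in the balls $B_{x_n}(x)$, we get $|Dh|\le C$ in $B_{1/4}^+$.

For $\tau\perp e_n$ with $0<|\tau|\le1/8$, let $w(x)=h(x+\tau)-h(x)$. Then $|w|\le C|\tau|$ in $B_{1/8}^+$, and $w=0$ on $\{x_n=0\}$. By (F3), Lemma 2 applies to $w(x/8)/(C|\tau|)$. It gives $|w|\le C_2|\tau|x_n$ in $B_{1/16}^+$. Consequently

$$|h(x)-h(x_ne_n)|\le C_2r^2\quad\text{in }Q=\{|x'|\le r,\ 0\le x_n\le r\}. \tag{6}$$

Let $a=h(re_n)/r$, so that $|a|\le C$. Consider the maximum over $Q$ of

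$$G(x)=h(x)-\Big[ax_n+2C_2|x'|^2+\frac{3\Lambda C_2}{\lambda}\,x_n(r-x_n)\Big].$$

It is not attained in the interior, because the polynomial $\varphi$ in brackets satisfies $F(D^2\varphi)\le4\Lambda C_2-6\Lambda C_2<0$. It is not attained where $|x'|=r$, because there $G(x)<G(x_ne_n)$ by (6). So it is attained where $x_n\in\{0,r\}$. At such points $h(x_ne_n)=ax_n$, and (6) gives $G\le C_2r^2$.

Thus $h-ax_n\le Cr^2$ in $Q$. Applying this to $-h$ gives the lower bound. ∎

**Lemma 4.** *There is a universal $C_0$ with the following property. Let $0<\theta\le1/128$ and $\delta=\theta^4$. Let $U$ be open with*

$$B_1\cap\{x_n>\delta\}\subset U\subset B_1\cap\{x_n>-\delta\}.$$

*Let $v\in C(\overline U\cap B_1)$ be a $\delta$-approximate solution in $U$, with $|v|\le1$ in $U$ and $|v|\le\delta$ on $\partial U\cap B_1$. Then there is $a$ with*

$$|a|\le C_0,\qquad |v-ax_n|\le C_0\theta^2\quad\text{in }U\cap B_\theta .$$

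*Proof.* By Lemma 2,

$$|v|\le C_3\delta\quad\text{in }U\cap B_{1/2}\cap\{x_n\le2\delta\}. \tag{7}$$

The closure of the half-ball $D=2\delta e_n+B_{1/4}^+$ lies in $U\cap B_{1/2}$. By (F1), we can solve $F(D^2h)=0$ in $D$ with the continuous boundary values $\operatorname{sgn}(v)\,(|v|-C_3\delta)^+$. Then $|h|\le1$ in $D$ and $|v-h|\le C_3\delta$ on $\partial D$. Lemma 1 gives

$$|v-h|\le C_3\delta+C\sqrt\delta\le C\theta^2\quad\text{in }D .$$

By (7), $h$ vanishes on the flat part of $\partial D$. Apply Lemma 3 to $h(2\delta e_n+x/4)$ with $r=4\theta$. We obtain $a$ with $|a|\le C$ and

$$|h-a(x_n-2\delta)|\le C\theta^2\quad\text{in }2\delta e_n+B_\theta^+ .$$

This set contains $B_\theta\cap\{x_n>2\delta\}$, so $|v-ax_n|\le C\theta^2$ there. In the rest of $U\cap B_\theta$ we have $|x_n|\le2\delta$, and (7) gives $|v-ax_n|\le C\delta$. ∎

## 5. Proofs of the theorems

*Proof of Theorem B.* We iterate Lemma 4 in the manner of Caffarelli [CC, Chapter 8], as in [LZ, LLW]. Fix $\theta\le1/128$ with

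$$C_0\theta^2\le\theta^{1+\beta},\qquad\theta^\beta\le\tfrac12,$$

and let $\delta=\theta^4$. For $r_0\le1/2$, put $r_k=\theta^kr_0$ and $\omega_k=\omega(r_k)$. The intervals $[r_k,2r_k]$ are disjoint, and

$$\omega_k\le2\int_{r_k}^{2r_k}\frac{\omega(s)}s\,ds. \tag{8}$$

By the Dini condition we can therefore fix $r_0$ so that $S=\sum_{k\ge0}\omega_k$ satisfies $(1+2C_0)S\le\delta$. Define

$$N=\frac1{r_0\omega_0},\qquad A_k=N\sum_{j=0}^k\theta^{\beta(k-j)}\omega_j .$$

Then

$$r_0A_0=1,\qquad A_{k+1}\ge\theta^\beta A_k,\qquad\frac{\omega_k}{A_k}\le\frac1N\le S,\qquad\sum_{k\ge0}A_k\le2NS. \tag{9}$$

We construct numbers $a_k$, with $a_0=0$ and $|a_{k+1}-a_k|\le C_0A_k$, such that

$$|u-p\cdot x-a_kx_n|\le r_kA_k\quad\text{in }\Omega_{r_k}. \tag{10}$$

For $k=0$ this holds by hypothesis. Suppose that $a_0,\dots,a_k$ have been found. Then $|a_k|\le2C_0NS$. On $U=r_k^{-1}\Omega_{r_k}$ put

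$$v(x)=\frac{u(r_kx)-r_k(p+a_ke_n)\cdot x}{r_kA_k},\qquad F_k(X)=\frac{r_k}{A_k}F\Big(\frac{A_k}{r_k}X\Big).$$

We have $|v|\le1$ by (10). We check the other hypotheses of Lemma 4, using (9).

- The inclusions for $U$ follow from (H1), since $\omega_k\le S\le\delta$.
- On $\partial U\cap B_1$ we have $|x_n|\le\omega_k$ by (H1). So (H2) gives
$$|v|\le(1+|a_k|)\frac{\omega_k}{A_k}\le\frac{1+2C_0NS}N\le(1+2C_0)S\le\delta .$$
- By (H3), $|F_k(D^2v)|\le\omega_k/A_k$ where $|Dv+(p+a_ke_n)/A_k|>\omega_k/A_k$. Since $\omega_k/A_k\le\delta$, the function $v$ is a $\delta$-approximate solution for $F_k$.

Lemma 4 gives $\bar a$ with $|\bar a|\le C_0$ and $|v-\bar ax_n|\le\theta^{1+\beta}$ in $U\cap B_\theta$. Put $a_{k+1}=a_k+\bar aA_k$. Since $r_kA_k\theta^{1+\beta}\le r_{k+1}A_{k+1}$, estimate (10) holds for $k+1$.

By (9), the $a_k$ converge to some $a$ with $|a|\le2C_0NS$. Let $x\in\Omega$ with $r_{k+1}\le|x|<r_k$. Then

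$$|u(x)-p\cdot x-ax_n|\le r_k\big(A_k+|a-a_k|\big)\le\frac{1+C_0}\theta\,|x|\sum_{i\ge k}A_i .$$

Exchanging the order of summation, we get

$$\sum_{i\ge k}A_i=N\sum_{j\ge0}\omega_j\sum_{i\ge\max\{j,k\}}\theta^{\beta(i-j)}\le2N\sum_{j\ge0}\min\{1,(r_k/r_j)^\beta\}\,\omega_j\le4N\Big(\frac2\theta\Big)^{\beta}\sigma(|x|).$$

The last step uses (8) and the bound $r_k/r_j\le2|x|/(\theta s)$ for $s\in[r_j,2r_j]$. ∎

*Proof of Theorem A.* If $M=0$, then $u=0$. Otherwise put

$$\tilde u=\frac{u-g(0)}M,\qquad p=\frac qM,\qquad\tilde F(X)=\frac{F(MX)}M .$$

Then $|\tilde u-p\cdot x|\le1$. Moreover $|D\tilde u|^\gamma\tilde F(D^2\tilde u)=f/M^{1+\gamma}$, and the right side is at most $1$ in absolute value.

Let $\omega$ be any Dini function with

$$\omega(r)\ge\omega_\Omega(r)+\omega_g(r)+r^{1/(1+\gamma)}. \tag{11}$$

Then (H1) and (H2) hold for $\tilde u$. So does (H3), because where $|D\tilde u|>\omega(r)$ the equation gives

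$$|\tilde F(D^2\tilde u)|\le\omega(r)^{-\gamma}\le\omega(r)/r .$$

Theorem B yields the required estimates for $L(x)=g(0)+q\cdot x+Max_n$, with $\sigma$ as in that theorem. It remains to choose $\omega$ and $\beta$.

For (a), take equality in (11) and $\beta=1/2$. The function $\sigma$ is nondecreasing. By dominated convergence it is continuous, and $\sigma(t)\to0$ as $t\to0$.

For (b), note that $\alpha_0<1$ because $\gamma>0$. Take $\omega(r)=(K_\Omega+2)r^{\alpha_0}$ and $\beta=(1+\alpha_0)/2$. Splitting the integral at $s=t$ gives

$$\sigma(t)\le(K_\Omega+2)\Big(\frac1{\alpha_0}+\frac1{\beta-\alpha_0}\Big)t^{\alpha_0}.\qquad∎$$

## References

[AS] D. J. Araújo and B. Sirakov, *Sharp boundary and global regularity for degenerate fully nonlinear elliptic equations*, J. Math. Pures Appl. 169 (2023); arXiv:2108.01150.

[BD] I. Birindelli and F. Demengel, *$C^{1,\beta}$ regularity for Dirichlet problems associated to fully nonlinear degenerate elliptic equations*, ESAIM Control Optim. Calc. Var. 20 (2014); arXiv:1208.0431.

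[CC] L. A. Caffarelli and X. Cabré, *Fully Nonlinear Elliptic Equations*, AMS Colloquium Publications 43, 1995.

[CGG] Y.-G. Chen, Y. Giga and S. Goto, *Uniqueness and existence of viscosity solutions of generalized mean curvature flow equations*, J. Differential Geom. 33 (1991).

[CIL] M. G. Crandall, H. Ishii and P.-L. Lions, *User's guide to viscosity solutions of second order partial differential equations*, Bull. Amer. Math. Soc. 27 (1992).

[CKLS] M. G. Crandall, M. Kocan, P.-L. Lions and A. Święch, *Existence results for boundary problems for uniformly elliptic and parabolic fully nonlinear equations*, Electron. J. Differential Equations 1999, No. 24.

[DL] J. Dong and X. Li, *Boundary regularity for fully nonlinear singular elliptic equations*, arXiv:2609.34238.

[IS1] C. Imbert and L. Silvestre, *$C^{1,\alpha}$ regularity of solutions of some degenerate fully non-linear elliptic equations*, Adv. Math. 233 (2013); arXiv:1201.3739.

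[IS2] C. Imbert and L. Silvestre, *Estimates on elliptic equations that hold only where the gradient is large*, J. Eur. Math. Soc. 18 (2016).

[JLM] P. Juutinen, P. Lindqvist and J. J. Manfredi, *On the equivalence of viscosity solutions and weak solutions for a quasi-linear equation*, SIAM J. Math. Anal. 33 (2001).

[LLW] D. Li, X. Li and L. Wang, *Boundary regularity for fully nonlinear degenerate elliptic equations*, arXiv:2305.12847.

[LZ] Y. Lian and K. Zhang, *Boundary pointwise $C^{1,\alpha}$ and $C^{2,\alpha}$ regularity for fully nonlinear elliptic equations*, J. Differential Equations 269 (2020); arXiv:1901.06060.

[SS] L. Silvestre and B. Sirakov, *Boundary regularity for viscosity solutions of fully nonlinear elliptic equations*, Comm. Partial Differential Equations 39 (2014).

[WYZ] J. Wang, Y. Yin and Z. Zhuang, *Sharp gradient estimates and pointwise Schauder-type estimates for degenerate or singular fully nonlinear elliptic equations with $L^q$ data*, arXiv:2612.11097.
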